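\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\a{{\alpha}}
\def\b{{\beta}}
\def\g{{\gamma}}
\def\k{{\kappa}}
\def\l{{\lambda}}
\def\s{{\sigma}}
\def\o{{\omega}}
\def\la{{\langle}}
\def\ra{{\rangle}}
\def\CE{{\mathcal E}}
\def\CF{{\mathcal F}}
\def\CW{{\mathcal W}}
\def\RR{{\mathbb R}}
\def\Pb{{\mathbf P}}
\def\Rb{{\mathbf R}}
\def\one{{\mathbf 1}}
\def\f{\frac}

\begin{document}

\title[Failure of positive product formulas]
{An integral identity for Jacobi polynomials of several variables and the failure of positive product formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R_\l$ be the Jacobi polynomials for the weight
$\prod_{i=1}^d u_i^\a(1-u_i)^\b\prod_{i<j}|u_i-u_j|^{2\k}$ on $[0,1]^d$, $d\ge2$, $\k>0$. It is proved that
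$R_\l(1,\ldots,1)^2$ is the integral of $R_\l$ against a finite measure independent of $\l$ if and only if
$$
 \a-\b\in\{0,\k,\ldots,(d-1)\k\}\cup((d-1)\k,\infty),
$$
and that a positive product formula requires, in addition, $\b\le\k-\f12$. Thus Heckman--Opdam polynomials with
positive multiplicities need not satisfy a positive product formula. Counterexamples are given for every irreducible
root system with two root lengths, and the exact range of positivity is found for the families that interpolate
the Grassmannians. The dual property, nonnegativity of the linearization coefficients, is shown to fail for every
reduced irreducible root system not of type $A$, already for constant multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

For $d\ge2$, $\k>0$ and $\a,\b>-1$, let
$$
 W_{\a,\b,\k}(u):=\prod_{i=1}^d u_i^\a(1-u_i)^\b\prod_{1\le i<j\le d}|u_i-u_j|^{2\k},\qquad u\in[0,1]^d.
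$$
The Jacobi polynomials $R_\l=R_\l^{(\a,\b)}$, indexed by the partitions $\l$ with at most $d$ parts, form an
orthogonal basis of the symmetric polynomials for this weight \cite{BO,La2}. We normalize them by $R_\l(0)=1$. They
satisfy a \emph{positive product formula} if for all $x,y\in[0,1]^d$ there is a positive measure $\s_{x,y}$ on
$[0,1]^d$ such that
$$
 R_\l(x)R_\l(y)=\int_{[0,1]^d}R_\l(u)\,d\s_{x,y}(u)\qquad\text{for all }\l .
$$
Put $\one:=(1,\ldots,1)$ and $v:=(1,0,\ldots,0)$, and let
$$
 \CW:=\{0,\k,\ldots,(d-1)\k\}\cup\big((d-1)\k,\infty\big)
$$
be the generalized Wallach set. Our first two results concern the product formula at these two vertices of the cube.

\begin{thm}\label{thm:main}
If $\a-\b>(d-1)\k$, then for all $\l$
\begin{equation}\label{eq:main}
 R_\l(\one)^2=c_0\int_{[0,1]^d}R_\l(u)\,W_{\a-\b-1-(d-1)\k,\,\b,\,\k}(u)\,du,
\end{equation}
where $c_0$ normalizes the weight in the integral. In general, a complex Borel measure $\s$ on $[0,1]^d$ with
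$R_\l(\one)^2=\int R_\l\,d\s$ for all $\l$ exists if and only if $\a-\b\in\CW$.
\end{thm}

\begin{thm}\label{thm:second}
If there is a positive measure $\s$ on $[0,1]^d$ with $R_\l(v)^2=\int R_\l\,d\s$ for all $\l$, then $\b\le\k-\f12$.
\end{thm}

A product formula reduces the kernels of an orthogonal expansion to their values at a single point. For the product
Gegenbauer polynomials on the cube, whose symmetrizations are the case $\k=0$, $\a=\b$, this reduction is the
starting point of the closed formulas in \cite[Section 3.2]{X}. In one variable, Gasper \cite{G72} proved that a
positive product formula holds whenever $\a\ge\b\ge-\f12$. In $d$ variables, the $R_\l$ are the Heckman--Opdam
polynomials of the root system $BC_d$ with multiplicities $\a-\b$, $\k$ and $\b+\f12$. Gasper's condition therefore says
that the multiplicities are nonnegative.

It has been an open question whether nonnegative multiplicities suffice in higher rank; see \cite{R10,RR}. This is
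the compact counterpart of R\"osler's conjecture on generalized Bessel functions \cite{R03}. The answer is affirmative for the
multiplicities of compact symmetric spaces. Remling and R\"osler \cite{RR} obtained an affirmative answer for
$\k\in\{\f12,1,2\}$, $\b=\k-1$ and $\a-\b>(d-1)\k$. To our knowledge, no nonnegative multiplicity with a negative
answer was known. The two theorems supply such multiplicities in every rank $d\ge 2$, and they show that the range in
\cite{RR} is the best possible.

\begin{cor}\label{cor:BC}
If the $R_\l$ satisfy a positive product formula, then
$$
 \a-\b\in\CW\qquad\text{and}\qquad \b\le\k-\tfrac12 .
$$
For $\k\in\{\f12,1,2\}$ and $\b=\k-1$, they satisfy a positive product formula if and only if $\a-\b\in\CW$.
\end{cor}

The bound on $\b$ is attained: $(\a,\b,\k)=(\f12,\f12,1)$ gives the characters of $Sp(d)$. For a small
counterexample take $d=2$ and $(\a,\b,\k)=(\f12,0,1)$. By \eqref{eq:Emom} below, $\s_{\one,\one}$ would have to give
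the nonnegative function $u_1u_2$ the integral $-\f1{15}$.

Now let $\Phi$ be a reduced irreducible root system, and let $\Pb_\l$ be its Heckman--Opdam polynomials for a
multiplicity $k\ge0$ (see Subsection 3.2). If $\Phi$ has two root lengths, $k_s$ and $k_l$ denote the values of $k$ on
the short and on the long roots.

\begin{thm}\label{thm:roots}
The polynomials $\Pb_\l/\Pb_\l(0)$ satisfy no positive product formula in the following cases:
\begin{enumerate}[\quad 1.]
\item $\Phi=B_d$ or $C_d$, $d\ge2$, and $0<k_s<k_l$;
\item $\Phi=F_4$ or $G_2$, $k_s>0$ is arbitrary, and $k_l$ is sufficiently large in terms of $k_s$.
\end{enumerate}
\end{thm}

The dual question is whether the linearization coefficients in $\Pb_\l\Pb_\mu=\sum_\nu c_{\l\mu}^\nu\Pb_\nu$ are
nonnegative. They are in rank one \cite{G70} and for compact symmetric spaces, and also for $k=1$, where they are tensor
product multiplicities. In type $A$, nonnegativity for all $k$ is a weak form of Stanley's conjecture on Jack
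polynomials \cite{St}. That statement has no analogue in any other type.

\begin{thm}\label{thm:linear}
Some linearization coefficient is negative in the following cases:
\begin{enumerate}[\quad 1.]
\item $\Phi$ has two root lengths, $k_s>0$ and $rk_l>k_s+r-1$, where $r=3$ for $G_2$ and $r=2$ otherwise; in particular, for
every constant multiplicity $k>1$;
\item $\Phi=D_d$ with $d\ge4$, $E_6$, $E_7$ or $E_8$, and $k>1+2/\sqrt3$.
\end{enumerate}
\end{thm}

The closest earlier result is due to R\"osler and Voit \cite{RV}, who found that the Wallach set obstructs Sonine
formulas between Bessel functions of type $B$ with \emph{different} multiplicities. Here it obstructs the product
formula of a \emph{single} family. Our argument that excludes complex measures follows the idea of Sokal's work on Riesz
distributions \cite{So}.

We do not decide R\"osler's conjecture for Bessel functions, nor its analogue for hypergeometric functions on the
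noncompact side. Our counterexamples to the product formula use points of the torus far from the identity, and they
contradict neither. We also do not know whether the two conditions in Corollary \ref{cor:BC} are sufficient when $\b\ge-\f12$.

Section 2 contains the proofs of Theorems \ref{thm:main} and \ref{thm:second}. Section 3 draws the consequences for
convolution and then treats general root systems.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:second}}

\subsection{Jack and Jacobi polynomials}
For a partition $\mu$, let $|\mu|$ be its size, $\ell(\mu)$ its length and $\mu'$ its conjugate, and let
$(x)_\mu:=\prod_i(x-(i-1)\k)_{\mu_i}$. Let $P_\mu$ be the monic Jack polynomial with parameter $1/\k$
\cite[VI.10]{M}. In particular $P_{(1^j)}=e_j$, the elementary symmetric polynomial. With products over the boxes of $\mu$, put
$$
 h_\mu:=\prod(\mathrm{arm}+\k\,\mathrm{leg}+\k),\qquad h'_\mu:=\prod(\mathrm{arm}+\k\,\mathrm{leg}+1).
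$$
Then $P_\mu(\one)=(d\k)_\mu/h_\mu$, and we write $p_\mu:=P_\mu/P_\mu(\one)$. Throughout this section,
$$
 a:=\a+1+(d-1)\k,\qquad a^*:=\b+1+(d-1)\k,\qquad b:=a+a^*,\qquad c:=d\k .
$$

The $R_\l$ are eigenfunctions of
$$
 L=\sum_i\Big[u_i(1-u_i)\partial_i^2+\big(\a+1-(\a+\b+2)u_i\big)\partial_i\Big]
   +2\k\sum_{i\ne j}\f{u_i(1-u_i)}{u_i-u_j}\,\partial_i .
$$
More precisely, $R_\l$ is the eigenfunction in the span of $\{p_\mu:\mu\subset\l\}$ with eigenvalue $-E_\l$, where
$$
 E_\l:=\sum_{(i,j)\in\l}\big(b+2(j-1)-2\k(i-1)\big).
$$
By \cite{La1,La2,Kan},
$$
 L\,\f{p_\nu}{(a)_\nu}=-E_\nu\f{p_\nu}{(a)_\nu}+\sum_{\mu\nearrow\nu}\binom{\nu}{\mu}\f{p_\mu}{(a)_\mu},
$$
where $\mu\nearrow\nu$ means that $\nu$ is $\mu$ with one box added. The generalized binomial coefficients
$\binom\nu\mu$ are positive and depend only on $\k$. They are unchanged if both partitions are conjugated and $\k$ is
replaced by $1/\k$. It follows that
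\begin{equation}\label{eq:expand}
 R_\l=\sum_{\mu\subset\l}\g_\mu(\l)\f{p_\mu}{(a)_\mu},
\end{equation}
where $\g_\emptyset(\l)=1$, $\g_\mu(\l)=0$ for $\mu\not\subset\l$, and
\begin{equation}\label{eq:rec}
 (E_\mu-E_\l)\g_\mu(\l)=\sum_{\mu\nearrow\nu}\binom\nu\mu\g_\nu(\l).
\end{equation}
Since $b>2\k(d-1)$, we have $E_\mu<E_\l$ for $\mu\subsetneq\l$. Hence $(-1)^{|\mu|}\g_\mu(\l)>0$ for $\mu\subset\l$.

The recurrence shows that \emph{$\g_\mu(\l)$ depends only on $b$ and $\k$}, and that it is a rational function of
$b$. For $b$ outside a countable set, which we call generic, it defines $\g_\mu(\l)$ for partitions of any length, with
$\g_\l(\l)\ne0$. Setting $w_\mu:=h_\mu h'_\mu\g_\mu$, we can also write
\begin{equation}\label{eq:expand2}
 R_\l=\sum_{\mu\subset\l}w_\mu(\l)\f{P_\mu}{(a)_\mu(c)_\mu h'_\mu}.
\end{equation}

We shall use three further published results.

\begin{enumerate}[(A)]
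\item (Kadell \cite{Kad}.) For $A,B>(d-1)\k$, let $\s_{A,B}$ be the probability measure on $[0,1]^d$ with density
proportional to $W_{A-(d-1)\k-1,\,B-(d-1)\k-1,\,\k}$. Then
$$
 \int p_\mu\,d\s_{A,B}=\f{(A)_\mu}{(A+B)_\mu}.
$$

\item (\cite{BO,Kan}.) For the rectangle $\l=(N^d)$,
$$
 R_\l=\sum_\mu\f{(-N)_\mu\,(N+b-1-(d-1)\k)_\mu}{(a)_\mu\,h'_\mu}\,P_\mu .
$$
Taking $d=r$ and using rationality in $b$, we get for all $N,r\ge1$
\begin{equation}\label{eq:rect}
 w_\mu\big((N^r)\big)=(-N)_\mu\,(r\k)_\mu\,(N+b-1-(r-1)\k)_\mu .
\end{equation}

\item (Okounkov's binomial formula \cite{Ok}; see \cite{Ko} for the case $q=1$.) If $\ell(\nu)\le m$, there is a symmetric
polynomial $I_\nu(y_1,\ldots,y_m)$ such that, whenever $\ell(\l)\le m$,
$$
 \g_\nu(\l)=I_\nu\big((\l_1+\rho_1)^2,\ldots,(\l_m+\rho_m)^2\big),\qquad \rho_i=\tfrac{b-1}2-(i-1)\k .
$$
The top homogeneous part of $I_\nu$ is a nonzero multiple of $P_\nu$. By its combinatorial formula, $I_\nu$ has
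degree at most $\nu_1$ in each variable.
\end{enumerate}

\subsection{The vertex $\one$}
Let $\CE$ be the linear functional on symmetric polynomials defined by $\CE R_\l=R_\l(\one)^2$, and put $h:=\a-\b=a-a^*$.

\begin{prop}
For all $\mu$ with $\ell(\mu)\le d$,
\begin{equation}\label{eq:Emom}
 \CE p_\mu=\f{(h)_\mu}{(a)_\mu}.
\end{equation}
\end{prop}

\begin{proof}
The substitution $u\mapsto\one-u$ interchanges $\a$ and $\b$ in $L$ and preserves the span of
$\{p_\mu:\mu\subset\l\}$. Therefore $R_\l^{(\a,\b)}(u)=R^{(\a,\b)}_\l(\one)R_\l^{(\b,\a)}(\one-u)$. The interchange does not
alter $b$, so \eqref{eq:expand} gives
$$
 R_\l(u)=R_\l(\one)\sum_\mu\g_\mu(\l)\f{p_\mu(\one-u)}{(a^*)_\mu}.
$$
Consider the functional that sends $p_\mu(\one-u)$ to $(a^*)_\mu/(a)_\mu$. It sends $R_\l$ to
$$
 R_\l(\one)\sum_\mu\f{\g_\mu(\l)}{(a)_\mu}=R_\l(\one)^2,
$$
so it is $\CE$. If $h>(d-1)\k$, then (A) applied in the variable $\one-u$ shows that $\CE$ is integration against
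$\s_{h,a^*}$. A second application of (A) gives \eqref{eq:Emom}. For fixed $\b$ both sides of \eqref{eq:Emom} are
rational in $h$, so the formula holds in general.
\end{proof}

\noindent
{\it Proof of Theorem \ref{thm:main}}.
The identity \eqref{eq:main} was just obtained. If $h=0$, then $\CE$ is evaluation at $0$. Let $h=j\k$ with
$1\le j\le d-1$. Then $a-c=\b+1+(j-1)\k$, so the measure $\s_{c,a-c}$ in $j$ variables is defined. Place it on the face
$u_{j+1}=\cdots=u_d=0$. On this face $p_\mu$ equals $(j\k)_\mu/(c)_\mu$ times its $j$-variable version. By (A), the
moments of the measure are those in \eqref{eq:Emom}.

Conversely, suppose that $h\le(d-1)\k$ and that a complex measure $\s$ represents $\CE$. We may assume that $\s$ is
symmetric, and a symmetric measure on the cube is determined by its values on symmetric polynomials. There are two cases.

\emph{Case 1: none of the numbers $h-r\k$, $0\le r\le d-1$, is a nonpositive integer.}
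Choose an integer $M$ with $h+M>(d-1)\k$. We have $e_d^Mp_\mu=p_{\mu+(M^d)}$ and
$(x)_{\mu+(M^d)}=(x)_{(M^d)}(x+M)_\mu$. Hence \eqref{eq:Emom} and (A) give
$$
 e_d^M\,\s=\f{(h)_{(M^d)}}{(a)_{(M^d)}}\,\s_{h+M,\,a^*},
$$
and the constant is not zero. On $(0,1]^d$ the measure $\s$ therefore has a density proportional to
$W_{h-(d-1)\k-1,\b,\k}$. This function is not integrable, which is a contradiction.

\emph{Case 2: $h=r\k-m$ with $0\le r\le d-1$ and an integer $m\ge0$.}
By \eqref{eq:Emom}, $\CE$ vanishes on the span of the $P_\nu$ with $\nu_{r+1}>m$. By the Pieri rule this span is an
ideal. Let $M>md$. The polynomial $e_{r+1}^M$ is a combination of $P_\nu$ with $|\nu|=M(r+1)$ and $\nu_1\le M$. For
such $\nu$ we have $\nu_{r+1}+\cdots+\nu_d\ge M$, so $\nu_{r+1}>m$. Thus $e_{r+1}^M$ lies in the ideal, and
$e_{r+1}^M\s=0$. This means that $\s$ is concentrated on the zero set of $e_{r+1}$. Hence $\CE e_{r+1}=0$, that is,
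$h(h-\k)\cdots(h-r\k)=0$. So $h\in\CW$. \qed

\subsection{The vertex $v$}
Let $\CF$ be the linear functional defined by $\CF R_\l=R_\l(v)^2$. We need the products of the functions $w_i:=w_{(i)}$.

\begin{lem}\label{lem:prod}
Let $b$ be generic and $i\ge i'\ge0$. As functions on all partitions,
\begin{equation}\label{eq:prod}
 \f{w_i}{i!}\,\f{w_{i'}}{i'!}=\sum_\mu D^\mu_{i,i'}\f{w_\mu}{h'_\mu},
\end{equation}
where the sum is over $\mu$ with $\ell(\mu)\le2$, $\mu_1\ge i$ and $|\mu|\le i+i'$. For $j\ge0$ and $0\le t\le s$,
\begin{equation}\label{eq:D}
 D^{(j+s,j)}_{j+s,j+t}=(-1)^t\binom st(\k)_t(b+2j+s-1)_t,\qquad D^{(j+2,j)}_{j+1,j+1}=\f{2\k}{\k+1}.
\end{equation}
\end{lem}

\begin{proof}
Conjugating the partitions in \eqref{eq:rec} gives
$$
 \g_\mu(\l;b,\k)=(-\k)^{|\mu|}\g_{\mu'}(\l';-b/\k,1/\k).
$$
Apply (C) with the parameters $(-b/\k,1/\k)$ to the partitions $\l$ with at most $m$ columns, where $m\ge i+i'$. Then
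$w_i$ becomes a symmetric polynomial in $m$ variables of total degree $i$ and of degree at most $1$ in each variable. So
$w_iw_{i'}$ has total degree $i+i'$ and degree at most $2$ in each variable. By the triangularity of the Jack polynomials and
induction on the degree, it is a combination of the $I_\nu$ with $\nu_1\le2$ and $|\nu|\le i+i'$. This gives
\eqref{eq:prod} with $\ell(\mu)\le2$ and $|\mu|\le i+i'$.

Since $w_\mu(\l)=0$ unless $\mu\subset\l$, and $w_\l(\l)\ne0$, the coefficient of $w_\mu$ is determined by the values of
$w_iw_{i'}$ at the partitions contained in $\mu$. Hence it does not depend on $m$, and it vanishes if $\mu_1<i$.

To compute the coefficients, put $C^\mu:=i!\,i'!\,D^\mu_{i,i'}/h'_\mu$ and evaluate at rectangles. By \eqref{eq:rect},
$$
 w_\mu\big((N^r)\big)=\prod_{0\le n<\mu_1}\pi(n)\prod_{0\le n<\mu_2}\pi(n-\k),
$$
where
$$
 \pi(x)=(x-N)(x+r\k)(x+N+b-1-(r-1)\k)=x^3+(b-1+\k)x^2+px+q .
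$$
As $N$ and $r$ vary, the points $(p,q)$ form a Zariski dense set in the plane. So, identically in $p$ and $q$,
\begin{equation}\label{eq:cubic}
 \prod_{0\le n<i'}\pi(n)=\sum_\mu C^\mu\prod_{i\le n<\mu_1}\pi(n)\prod_{0\le n<\mu_2}\pi(n-\k).
\end{equation}

First restrict \eqref{eq:cubic} to the line $\pi(i)=0$. There $\pi(x)=(x-i)(x+y_1)(x+y_2)$ with
$y_1+y_2=b-1+\k+i$, and only the terms with $\mu_1=i$ survive:
$$
 (-i)_{i'}(y_1)_{i'}(y_2)_{i'}=\sum_jC^{(i,j)}(-i-\k)_j(y_1-\k)_j(y_2-\k)_j .
$$
The products $(y_1-\k)_j(y_2-\k)_j$ have distinct degrees in $y_1y_2$. The Pfaff--Saalsch\"utz sum can be written as
$$
 (y_1)_{i'}(y_2)_{i'}=\sum_{j=0}^{i'}\binom{i'}j(\k)_{i'-j}(y_1+y_2-\k+j)_{i'-j}\,(y_1-\k)_j(y_2-\k)_j .
$$
Comparing coefficients, we find
$$
 C^{(i,j)}=\f{(-i)_{i'}}{(-i-\k)_j}\binom{i'}{j}(\k)_{i'-j}(b-1+i+j)_{i'-j}.
$$
Since $h'_{(j+s,j)}=j!\,s!\,(s+1+\k)_j$, this is the first formula in \eqref{eq:D}.

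Next let $i=i'=j+1$. Put $q=pz$ in \eqref{eq:cubic} and compare the coefficients of $p^{j+1}$:
$$
 (z)_{j+1}=\sum_{n=0}^{j+1}C^{(2j+2-n,n)}(z+j+1)_{j+1-n}(z-\k)_n .
$$
Setting $z=-j-1$ gives $C^{(j+1,j+1)}=(j+1)!/(\k+1)_{j+1}$. Setting $z=-j-2$ then gives
$$
 (\k+3)_j\,C^{(j+2,j)}=(j+2)!-(j+1)!\,\f{\k+j+2}{\k+1}=(j+1)!\,\f{\k(j+1)}{\k+1}.
$$
This is the second formula in \eqref{eq:D}.
\end{proof}

\begin{prop}\label{prop:F}
If $\ell(\mu)\ge3$, then $\CF P_\mu=0$. For $j\ge0$, let
$$
 f_j:=P_{(j+2,j)}-\f{4\k+2}{\k+1}P_{(j+1,j+1)},\qquad g_j:=\f{(a-\k)_j(c-\k)_j}{(a)_j(c)_j}.
$$
Then
\begin{equation}\label{eq:Ff}
 \CF f_j=\f{\k\,g_j}{(a+j)(c+j)}\left[\f{(\k+1)(b+2j+1)(b+2j+2)}{(a+j+1)(c+j+1)}-4\b-6\right].
\end{equation}
\end{prop}

\begin{proof}
Both assertions are preserved under limits in $\b$, so we may assume that $b$ is generic. Write
$G_\mu:=(a)_\mu(c)_\mu$ and $G_i:=G_{(i)}$. We have $P_{(i)}(v)=1$, and $P_\mu(v)=0$ if $\ell(\mu)\ge2$. So
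\eqref{eq:expand2} gives $R_\l(v)=\sum_iw_i(\l)/(G_i\,i!)$. Square this, use \eqref{eq:prod}, and compare with the result
of applying $\CF$ to \eqref{eq:expand2}. By triangularity,
$$
 \CF P_\mu=G_\mu\sum_{i,i'\ge0}\f{D^\mu_{i,i'}}{G_iG_{i'}},
$$
where $D^\mu_{i,i'}$ is extended symmetrically in $i$ and $i'$. Only pairs with $i,i'\le\mu_1$ and $i+i'\ge|\mu|$
contribute, and none does if $\ell(\mu)\ge3$.

Put $A=a+j$, $B=b+2j$ and $C=c+j$. For $\mu=(j+1,j+1)$ the only pair is $(j+1,j+1)$, so
$$
 \CF P_{(j+1,j+1)}=g_{j+1}=g_j\,\f{(A-\k)(C-\k)}{AC}.
$$
For $\mu=(j+2,j)$ the pairs are $(j+2,j)$ and $(j+2,j+1)$, each in both orders, together with $(j+2,j+2)$ and $(j+1,j+1)$. By \eqref{eq:D},
\begin{align*}
 \CF P_{(j+2,j)}=\f{g_j}{AC}\bigg[2AC-4\k(B+1)&+\f{\k(\k+1)(B+1)(B+2)}{(A+1)(C+1)}\\
   &+\f{2\k}{\k+1}(A+1)(C+1)\bigg].
\end{align*}
Now use the identity
$$
 \k(A+1)(C+1)-(2\k+1)(A-\k)(C-\k)=(\k+1)\big[-AC+2\k(A+C)-\k(2\k-1)\big]
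$$
and the relation $A+C-B=\k-\b-1$. This gives \eqref{eq:Ff}.
\end{proof}

\noindent
{\it Proof of Theorem \ref{thm:second}}.
Suppose that a positive measure $\s$ represents $\CF$. If $d\ge3$, then $\int e_3\,d\s=0$ by Proposition \ref{prop:F}.
So, for every $d\ge2$, $\s$ is concentrated on the points with at most two nonzero coordinates. Call these coordinates
$x$ and $y$. At such a point
$$
 P_{(j+2,j)}=(xy)^j\Big(x^2+y^2+\f{2\k}{\k+1}xy\Big),\qquad P_{(j+1,j+1)}=(xy)^{j+1},
$$
and therefore $f_j=(xy)^j(x-y)^2\ge0$. Since $d\ge2$, we have $g_j>0$. Hence the bracket in \eqref{eq:Ff} is nonnegative for all
$j$. As $j\to\infty$, it tends to $4(\k-\b-\f12)$. \qed

\section{Application to convolution structures and root systems}

\subsection{Convolution of Jacobi expansions}
\leavevmode

\smallskip\noindent
{\it Proof of Corollary \ref{cor:BC}}.
The two conditions are necessary by Theorems \ref{thm:main} and \ref{thm:second}. Let $\k\in\{\f12,1,2\}$ and $\b=\k-1$.
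If $\a-\b=j\k$ with an integer $j\ge0$, the $R_\l$ are the zonal spherical functions of the Grassmannian of $d$-planes
in $\mathbb F^{2d+j}$, where $\mathbb F$ is the real division algebra of dimension $2\k$; see \cite{JC,RR}. The
functional equation of spherical functions is then a positive product formula. If $\a-\b>(d-1)\k$, the positive product
formula is the theorem of \cite{RR}. \qed

\medskip

Outside the Wallach set, more than positivity is lost: there is no convolution of integrable functions at all. Let
$L^1$ be the space of symmetric functions integrable against $W=W_{\a,\b,\k}$, and let $\widehat f(\l):=\int fR_\l W\,du$.

\begin{cor}
If $\a-\b\notin\CW$, there are $f,g\in L^1$ such that $\widehat f\,\widehat g$ is not the sequence of coefficients of any
function in $L^1$.
\end{cor}

\begin{proof}
Otherwise $\widehat{f*g}=\widehat f\,\widehat g$ defines a bilinear map $L^1\times L^1\to L^1$. It is bounded, by the
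closed graph theorem and the uniform boundedness principle. Take $f_n\ge0$ of norm $1$ with supports shrinking to
$\one$. A weak$^*$ limit point $\s$ of the measures $(f_n*f_n)W\,du$ satisfies $\int R_\l\,d\s=R_\l(\one)^2$. This contradicts
Theorem \ref{thm:main}.
\end{proof}

\subsection{Heckman--Opdam polynomials}
We recall the definition from \cite{HS}. Let $\Phi_+$ be the positive roots of $\Phi$, let $Q_+$ be the semigroup they
generate, and let $\rho:=\f12\sum_{\xi\in\Phi_+}k_\xi\xi$. For a weight $\mu$, the function $e^\mu(x)=e^{i\la\mu,x\ra}$ lives on the
torus $T$ dual to the weight lattice. Put
$$
 \mathbf L:=\Delta+\sum_{\xi\in\Phi_+}k_\xi\f{1+e^{-\xi}}{1-e^{-\xi}}\,\partial_\xi,\qquad
 \Delta e^\mu=|\mu|^2e^\mu,\quad\partial_\xi e^\mu=\la\xi,\mu\ra e^\mu .
$$
For a dominant weight $\l$, the polynomial $\Pb_\l=\sum_{\eta\in Q_+}c_\l(\eta)e^{\l-\eta}$ is the Weyl group invariant
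eigenfunction of $\mathbf L$ with $c_\l(0)=1$. Its eigenvalue is $\la\l,\l+2\rho\ra$. Comparing coefficients gives
\begin{equation}\label{eq:HOrec}
 \big(2\la\l+\rho,\eta\ra-|\eta|^2\big)c_\l(\eta)=2\sum_{\xi\in\Phi_+}k_\xi\sum_{j\ge1}\la\l-\eta+j\xi,\xi\ra\,c_\l(\eta-j\xi).
\end{equation}
Used for dominant $\l-\eta$, this recurrence shows that all $c_\l(\eta)\ge0$. For a simple root $\xi$ with $k_\xi>0$, it gives
\begin{equation}\label{eq:first}
 c_\l(\xi)=\f{rk_\xi}{k_\xi+r-1},\qquad r=\la\l,\xi^\vee\ra\ge1 .
\end{equation}
A positive product formula for $\Rb_\l:=\Pb_\l/\Pb_\l(0)$ is defined as before, with measures on $T$.

\subsection{Product formulas for root systems with two root lengths}
\leavevmode

\smallskip\noindent
{\it Proof of Theorem \ref{thm:roots}}.
(1) Use the standard realizations of $B_d$ and $C_d$ in $\RR^d$, and put $u_i=\sin^2(x_i/2)$. For a partition $\l$ we
have $\Rb_\l(x)=R_\l(u)$, with
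$$
 (\a,\b,\k)=(k_s-\tfrac12,-\tfrac12,k_l)\ \text{ for }B_d,\qquad
 (\a,\b,\k)=(k_l-\tfrac12,k_l-\tfrac12,k_s)\ \text{ for }C_d .
$$
A positive product formula on $T$ pushes forward to one on $[0,1]^d$. If $0<k_s<k_l$, then $\a-\b\notin\CW$ for $B_d$, and
$\b>\k-\f12$ for $C_d$. Corollary \ref{cor:BC} applies in both cases.

\smallskip
(2) Let $\Phi=G_2$ or $F_4$, with long roots of squared length $2$. The long roots form a system $\Phi_l$ of type $A_2$ or
$D_4$, which has the same weight lattice as $\Phi$. Let $\rho_l$ be half the sum of the positive long roots.

The short roots are the minuscule weights of $\Phi_l$. They form $m$ orbits under the Weyl group of $\Phi_l$, where $m=2$
for $G_2$ and $m=3$ for $F_4$. Let $z_1,\ldots,z_m$ be the averages of $e^\mu$ over these orbits. The Weyl group of $\Phi$
induces all permutations of the $z_i$. Let $\o$ be the highest short root and $\theta$ the highest root, and let $m_\theta$ be
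the sum of $e^\xi$ over $\Phi_l$.

Fix $k_s>0$, and suppose that a positive product formula holds along a sequence $k_l\to\infty$. The coefficients of $\Rb_\l$ are
nonnegative and sum to $1$. So, along a subsequence, $\Rb_\l$ converges uniformly to some $S_\l$ for each
$\l\in\{\o,2\o,\theta\}$, and $S_\l(0)=1$. Dividing the eigenvalue equation by $k_l$, we obtain
$$
 \mathbf A S_\l=\la\l,2\rho_l\ra S_\l,\qquad
 \mathbf A:=\sum_{\xi\in\Phi_l\cap\Phi_+}\f{1+e^{-\xi}}{1-e^{-\xi}}\,\partial_\xi .
$$
The operator $\mathbf A$ is a derivation of the ring of invariants of $\Phi_l$. It is triangular on the orbit sums of
$\Phi_l$, with diagonal entries $\la\mu,2\rho_l\ra$. In terms of the coordinates of $\mu$ in the fundamental weights, these entries are
$$
 2(\mu_1+\mu_2)\ \text{ for }A_2,\qquad 6(\mu_1+\mu_3+\mu_4)+10\mu_2\ \text{ for }D_4 .
$$
Each $z_i$ is an eigenfunction with eigenvalue $\epsilon$, where $\epsilon=2$ for $A_2$ and $\epsilon=6$ for $D_4$. Counting
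diagonal entries shows that the $z_i$ span the eigenspace for $\epsilon$, and that the products $z_iz_j$ span the eigenspace for $2\epsilon$.

We now identify the three limits. First, $S_\o=\f1m\sum_iz_i$.

Second, $S_\theta$ is a combination of $m_\theta$, $\sum_iz_i$ and $1$, and $\mathbf Am_\theta$ is a combination of
$m_\theta$ and $1$. Since $\la\theta,2\rho_l\ra$ is neither $\epsilon$ nor $0$, it follows that
$S_\theta=1+t_0(m_\theta-m_\theta(0))$ with $t_0>0$.

Third, $S_{2\o}$ is a combination of $\sum_iz_i^2$ and $\sum_{i<j}z_iz_j$. Let $\xi$ be the short simple root with
$\la\o,\xi^\vee\ra=1$. The weights $2\o=\o+\o$ and $2\o-\xi=\o+(\o-\xi)$ are sums of two short roots in only one way, and
$\o$ and $\o-\xi$ lie in different orbits. By \eqref{eq:first}, therefore,
$$
 S_{2\o}=\f{\sum_iz_i^2+\tau\sum_{i<j}z_iz_j}{m+\tau\binom m2},\qquad\tau:=\f{2k_s}{k_s+1}\in(0,2).
$$

Let $Z$ be the set of points of $T$ at which $e^\xi=1$ for all long roots $\xi$. Then $S_\theta\le1$, with equality exactly on $Z$.
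The set $Z$ consists of $0$ and the Weyl group orbit of one point $x_0$, at which
$$
 (z_1,z_2)=(e^{2\pi i/3},e^{-2\pi i/3})\ \text{ for }G_2,\qquad(z_1,z_2,z_3)=(1,-1,-1)\ \text{ for }F_4 .
$$
Let $\s$ be a weak limit point of the probability measures $\s_{x_0,x_0}$. Then $\int S_\l\,d\s=S_\l(x_0)^2$ for the
three weights $\l$. For $\l=\theta$ this shows that $\s$ is concentrated on $Z$. With $t:=\s(\{0\})$, we get
$S_\l(x_0)^2=t+(1-t)S_\l(x_0)$, that is,
$$
 S_\l(x_0)\in\{1,-t\}.
$$
Taking $\l=\o$ gives $t=\f12$ for $G_2$ and $t=\f13$ for $F_4$. However,
$$
 S_{2\o}(x_0)=\f{\tau-1}{\tau+2}\in\Big(-\f12,\f14\Big)\ \text{ for }G_2,\qquad
 S_{2\o}(x_0)=\f{3-\tau}{3+3\tau}\in\Big(\f19,1\Big)\ \text{ for }F_4 .
$$
This is a contradiction. \qed

\subsection{Linearization coefficients}
Let $I$ be a proper subset of the simple roots, and let $\Phi_I$ be the subsystem it generates. Let $\varpi$ be the sum of the
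fundamental weights that belong to the simple roots outside $I$. Call a weight $\nu$ \emph{$I$-dominant} if
$\la\nu,\xi\ra\ge0$ for all $\xi\in I$. For such $\nu$, let $\Pb^I_\nu$ be the Heckman--Opdam polynomial of $\Phi_I$
with leading term $e^\nu$. Consider the formal series
$$
 \Pi:=\prod_{\xi\in\Phi_+\setminus\Phi_I}(1-e^{-\xi})^{-k_\xi}.
$$
For the grading by $\la\varpi,\cdot\ra$, each homogeneous part of $\Pi$ is a finite sum invariant under the Weyl group of
$\Phi_I$. Hence
$$
 \Pi=\sum_\eta\Gamma(\eta)\,\Pb^I_{-\eta},
$$
where $\eta\in Q_+$ and $-\eta$ is $I$-dominant. The next lemma rests on the familiar fact that, for large weights,
$\Pb_\l$ is governed by the inverse square root of the weight function. We include the short proof.

\begin{lem}\label{lem:limit}
As $N\to\infty$, the coefficient of $\Pb_{2N\varpi-\eta}$ in $\Pb_{N\varpi}^2$ tends to $\Gamma(\eta)$.
\end{lem}

\begin{proof}
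Let $\nu$ be $I$-dominant and $\l=N\varpi+\nu$, which is dominant for large $N$. We claim that, coefficientwise,
\begin{equation}\label{eq:limit}
 e^{-N\varpi}\Pb_\l\longrightarrow\Pi\cdot\Pb^I_\nu .
\end{equation}
If $\la\varpi,\eta\ra=0$, then only roots in $\Phi_I$ contribute to \eqref{eq:HOrec}, which becomes the recurrence for
$\Phi_I$. The terms of $\Pb_\l$ with such $\eta$ form an invariant of $\Phi_I$, so they add up to $e^{N\varpi}\Pb_\nu^I$.

If $\la\varpi,\eta\ra>0$, divide \eqref{eq:HOrec} by $2N$. By induction on the height of $\eta$, the limit
$c(\eta)=\lim c_\l(\eta)$ exists and satisfies
$$
 \la\varpi,\eta\ra\,c(\eta)=\sum_{\xi\in\Phi_+\setminus\Phi_I}k_\xi\la\varpi,\xi\ra\sum_{j\ge1}c(\eta-j\xi).
$$
Taking the logarithmic derivative of $\Pi$ in the direction $\varpi$ shows that the coefficients of $\Pi\cdot\Pb^I_\nu$
satisfy the same recurrence, with the same initial values. This proves \eqref{eq:limit}.

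Now write $\Pb_{N\varpi}^2=\sum_\eta\Gamma_N(\eta)\Pb_{2N\varpi-\eta}$. By \eqref{eq:limit} and induction on the height of
$\eta$, each $\Gamma_N(\eta)$ has a limit $\Gamma_\infty(\eta)$, and
$\Pi^2=\sum_\eta\Gamma_\infty(\eta)\,\Pi\,\Pb^I_{-\eta}$. Dividing by $\Pi$ gives $\Gamma_\infty=\Gamma$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{thm:linear}}.
By Lemma \ref{lem:limit}, it suffices to find $I$ and $\eta$ with $\Gamma(\eta)<0$.

(1) Let $\xi_s$ and $\xi_l$ be the adjacent short and long simple roots, so that $\la\xi_l,\xi_s^\vee\ra=-r$. Take
$I=\{\xi_s\}$. The vectors $\xi_l+j\xi_s$, $0\le j\le r$, are roots. They are long for $j=0$ and $j=r$, and short otherwise. The
part of $\Pi$ with exponents in $-\xi_l+\mathbb Z\xi_s$ is
$$
 k_le^{-\xi_l}+k_se^{-\xi_l-\xi_s}+\cdots+k_le^{-\xi_l-r\xi_s}.
$$
Hence $\Gamma(\xi_l)=k_l$. By \eqref{eq:first},
$$
 \Gamma(\xi_l+\xi_s)=k_s-k_l\,\f{rk_s}{k_s+r-1}=\f{k_s\,(k_s+r-1-rk_l)}{k_s+r-1},
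$$
which is negative under the hypothesis.

\smallskip
(2) Let $\xi_0$ be the branch node of the Dynkin diagram, and let $I=\{\xi_1,\xi_2,\xi_3\}$ be its neighbors. These four
roots generate a subsystem of type $D_4$, with highest root $\eta=2\xi_0+\xi_1+\xi_2+\xi_3$ orthogonal to $I$. Put
$x_i=e^{\xi_i/2}$. The positive roots of this subsystem outside $\Phi_I$ are $\eta$ and the eight roots
$\f12(\eta\pm\xi_1\pm\xi_2\pm\xi_3)$. The part of $\Pi$ with exponents in $-\eta+\mathbb ZI$ is therefore
\begin{equation}\label{eq:D4}
 e^{-\eta}\bigg[k+\f k2\prod_{i=1}^3(x_i^2+x_i^{-2})+\f{k^2}2\prod_{i=1}^3(x_i+x_i^{-1})^2\bigg].
\end{equation}
The polynomials of $\Phi_I$ are products of Gegenbauer polynomials in the three variables. By \eqref{eq:first}, the one of degree
two is $x^2+x^{-2}+\f{2k}{k+1}$. So the component of degree zero of $x^2+x^{-2}$ is $-\f{2k}{k+1}$, and that of
$(x+x^{-1})^2$ is $\f2{k+1}$. Since $\Pb^I_{-\eta}=e^{-\eta}$, we obtain from \eqref{eq:D4}
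$$
 \Gamma(\eta)=k-\f{4k^4}{(k+1)^3}+\f{4k^2}{(k+1)^3}=\f{k\,(1+6k-3k^2)}{(k+1)^2}.
$$
This is negative for $k>1+2/\sqrt3$. \qed

\medskip

For constant multiplicities, the bound $k>1$ in the first part cannot be extended to $k=1$, where the coefficients are tensor product
multiplicities. We do not claim that the bound in the second part is optimal. Macdonald's polynomials for $\Phi$ with
$t_\xi=q^{k_\xi}$ tend to $\Pb_\l$ as $q\to1$. Under the hypotheses of Theorem \ref{thm:linear}, they too have negative
structure constants for all $q$ sufficiently close to $1$.

\end{document}
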